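\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Fa}{{\mathfrak{a}}}
\newcommand{\Fh}{{\mathfrak{h}}}
\newcommand{\Fk}{{\mathfrak{k}}}
\newcommand{\Fl}{{\mathfrak{l}}}
\newcommand{\Fn}{{\mathfrak{n}}}
\newcommand{\Fp}{{\mathfrak{p}}}
\newcommand{\Fq}{{\mathfrak{q}}}
\newcommand{\Fu}{{\mathfrak{u}}}
\newcommand{\Fz}{{\mathfrak{z}}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

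\title[Products of double cosets]{Products of double cosets and the exact $L^p$ range of orbital convolutions on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Riemannian symmetric space of compact or non-compact type, or the tangent space to one. For every convolution of orbital measures on $X$ we find the exact set of finite $p$ for which it has a density in $L^p$.

For $1\leq p\leq 2$ the answer is computed from restricted root data alone. In particular we decide, on every such space, which products of double cosets contain an open set and which convolutions are in $L^2$.

When all restricted roots have the same multiplicity, a non-singular convolution is in $L^p$ for every $p<2$. On general symmetric spaces the critical exponent can be arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

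Let $X=\Gamma/K$ be a symmetric space of compact or non-compact type, or the tangent space to one with its Cartan motion group (the \emph{flat} case), and let $o$ be its base point. The \emph{orbital measure} $\mu_c$ of $c\in X$ is the $K$--invariant probability measure on $K\cdot c$. We also regard it as a measure on a double coset in $\Gamma$. We fix $c_1,\ldots,c_k\in X$ and ask for which $p$ the convolution
$$\nu=\mu_{c_1}*\cdots*\mu_{c_k}$$
has a density in $L^p(X)$. Call the tuple $(c_1,\ldots,c_k)$ \emph{open} if the support of $\nu$, a product of double cosets, contains an open set. Ragozin \cite{Ra} showed that $\nu\in L^1$ if the tuple is open, and that $\nu$ is singular otherwise. Conjugacy classes and adjoint orbits arise when $X$ is a compact group or its Lie algebra.

Our main result, Theorem \ref{T:main}, is a necessary and sufficient condition which applies to every $X$, every tuple and every finite $p$. We begin with two consequences that need little notation.

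\begin{thm}\label{T:dich}
\leavevmode
\begin{enumerate}
\item Suppose all restricted roots of $X$ have the same multiplicity $m_0$. If $m_0\geq 2$, then $\nu$ is singular or in $L^2$. If $m_0=1$, then $\nu$ is singular or in $L^p$ for every $p<2$.
\item For each $n\geq 1$ there is a convolution of two orbital measures on $SO_0(2,n+2)/SO(2)\times SO(n+2)$ which is in $L^p$ if and only if $p<1+1/n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:matrices}
Let $X$ consist of the traceless real symmetric $n\times n$ matrices, the positive definite matrices in $SL(n,\bR)$, or the symmetric matrices in $SU(n)$. Suppose no $c_i$ is scalar, and let $q_i$ be the largest multiplicity of an eigenvalue of $c_i$. If $k=2$, $n\geq 4$ and both matrices have two eigenvalues of multiplicity $n/2$, then $\nu$ is singular. Otherwise:
\begin{enumerate}
\item if $\sum q_i>(k-1)n$, then $\nu$ is singular;
\item if $\sum q_i=(k-1)n$, then $\nu\in L^p$ if and only if $p<2$;
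\item if $\sum q_i<(k-1)n$, then $\nu\in L^2$.
\end{enumerate}
\end{thm}

The $L^2$--singular dichotomy was found by Gupta, Hare and Seyfaddini for powers of one orbital measure on a classical group or algebra \cite{GH1, GHS}. Wright \cite{Wr} proved it for all tuples in $SU(n)$ and $\su(n)$, classified the open tuples there, and gave a sufficient root condition for openness in any compact simple group. For classical spaces of non-compact type, open tuples were classified case by case by Graczyk and Sawyer and by Gupta and Hare \cite{GS, GH2, GH3}, apart from one family left open in \cite{GH2}. Graczyk and Sawyer thought a criterion covering all non-compact spaces unlikely to exist \cite[Section 7]{GS}. Exceptional spaces are studied in \cite{HH2}.

Less is known for $p>1$. A non-singular $\nu$ lies in $L^p$ for some $p>1$ \cite{RS}, but the $L^2$ dichotomy fails on $SU(2)/SO(2)$ \cite{AGP}. Hare and He \cite{HH1} characterized membership in $L^2$ for pairs on compact spaces of rank one. In non-compact type, Gupta and Hare \cite{GH4} settled the case of regular orbits and gave sufficient conditions for the others, using the spherical function estimates of \cite{DKV}. Those estimates can also be used to obtain the ``if'' half of Theorem \ref{T:L2} in non-compact type. The singularities of the density for real symmetric matrices are discussed in \cite{CMZ}.

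To state the general results we fix a model for $X$. Passing to a finite cover does not affect whether $\nu\in L^p$, so we take $X$ simply connected. Let $U$ be a compact simply connected Lie group with an involution $\theta$ and fixed group $K$. Write $\Fu=\Fk\oplus\Fp$, and give $\Fu$ an inner product invariant under $U$ and $\theta$. Then $X=\exp(\eps\Fp)\subset U_\bC$, with $\eps=1$ in compact type and $\eps=\sqrt{-1}$ in non-compact type. A vector $Z\in\Fu$ \emph{commutes} with $y\in X$ if $\Ad(y)Z=Z$. In the flat case $X=\Fp$. There $\exp(\eps A)$ is to be read as $A$, products as sums, and commuting as $[y,Z]=0$.

Let $\Fa\subset\Fp$ be maximal abelian, with restricted roots $\Phi\subset\Fa^*\cong\Fa$, multiplicities $m_\alpha$ and Weyl group $\W$. We may assume that each $c_i$ lies in $T=\exp(\eps\Fa)$. For $b=\exp(\eps B)\in T$, let $\Phi_b$ consist of the roots with $\alpha(B)=0$, or with $\alpha(B)\in2\pi\bZ$ in compact type. Following \cite{Wr}, put $N_b=\Phi\setminus\Phi_b$, $N_i=N_{c_i}$ and $N_\Psi=\Phi\setminus\Psi$. The letter $\Psi$ always denotes an $\bR$--closed subsystem, meaning that $\Psi=\Phi\cap\spa\Psi$. Its orthogonal complement in $\Fa$ is $\Fa_\Psi$, and $\corank(\Psi)=\dim\Fa_\Psi$. For $N=-N\subset\Phi$ put $m(N)=\frac12\sum_{\alpha\in N}m_\alpha$. For $\sigma\in\W^k$ the \emph{excess} of $(\Psi,\sigma)$ is
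$$e(\Psi,\sigma)=\sum_{i=1}^k m(N_\Psi\cap\sigma_iN_i)-m(N_\Psi).$$

A \emph{chain} with sides $c_1,\ldots,c_k$ is a sequence $x_0=o,x_1,\ldots,x_k$ in $X$ such that each $(x_{i-1},x_i)$ is congruent under $\Gamma$ to $(o,c_i)$. Thus $\nu$ is the law of the endpoint of a random chain. Let $\Fp_\Psi$ be the centralizer of $\Fa_\Psi$ in $\Fp$, and let $M_{\Psi,\sigma}$ be the set of chains in the symmetric space $X_\Psi=\exp(\eps\Fp_\Psi)$ with sides $\sigma_ic_i$. Such a chain is \emph{irreducible} if the only vectors of $\Fp_\Psi$ commuting with all its vertices are those of $\Fa_\Psi$. In $\su(n)$, for example, $\Psi$ is a block decomposition, $\sigma$ distributes the eigenvalues among the blocks, and irreducibility means that the summands act irreducibly on each block.

We call $(\Psi,\sigma,b)$ a \emph{critical triple} if $\Psi\neq\Phi$ and $b\in T$ is the endpoint of an irreducible chain in $M_{\Psi,\sigma}$. To it we attach the numbers
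\begin{align*}
\kappa&=\corank(\Psi)+\tfrac12\big(m(N_\Psi\cap\Phi_b)-e(\Psi,\sigma)\big),\\
D&=m(\Phi_b)+\dim(\Fa_\Psi+\spa\Phi_b).
\end{align*}
One should think of a pole of order $\kappa$ along a submanifold of co-dimension $D$.

\begin{thm}\label{T:main}
Let $1\leq p<\infty$. Then $\nu\in L^p(X)$ if and only if $$p\kappa<D$$ for every critical triple. Moreover, for an integer $j\geq0$, the density is in the Sobolev space $W^{j,p}$ if $\kappa+j<D/p$ for every critical triple, and it is of class $C^j$ if $\kappa+j<0$ for every critical triple.
\end{thm}

So the admissible $p$ form an interval $[1,p_c)$, where $p_c$ is the least of the finitely many ratios $D/\kappa$ with $\kappa>0$, or $\infty$ if there are none. For $p>2$ one has to know which $\Phi_b$ occur, which is a question of Horn type. Some such dependence on the sides is unavoidable: two non-zero orbits in $\su(2)$ have $p_c=3$ if they are equal and $p_c=\infty$ if not.

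For $p\leq2$ the endpoint can be eliminated. The space $X_\Psi$ is locally the product of $\exp(\eps\Fa_\Psi)$ and a symmetric space $X'_\Psi$ with root system $\Psi$ and the same multiplicities. Write $\sigma_ic_i=z_ic_i'$ accordingly, and call $(\Psi,\sigma)$ \emph{open} if $(c'_1,\ldots,c'_k)$ is open in $X'_\Psi$. For $\Psi=\emptyset$ this always holds. Put $b_\sigma=\prod_i\sigma_ic_i\in T$ and $\Phi_{\Psi,\sigma}=\Phi_{b_\sigma}\cap\Fa_\Psi$.

\begin{thm}\label{T:small}
Let $1\leq p\leq2$. Then $\nu\in L^p(X)$ if and only if
$$p\,e(\Psi,\sigma)+(2-p)\,m(\Phi_{\Psi,\sigma})>2(p-1)\corank(\Psi)$$
for every open pair $(\Psi,\sigma)$ with $\Psi\neq\Phi$.
\end{thm}

The case $p=1$ decides openness by recursion on the rank, so the whole criterion is a finite computation with roots. The recursion disappears at $p=2$, and on many spaces also at $p=1$.

\begin{thm}\label{T:L2}
On every $X$, we have $\nu\in L^2(X)$ if and only if
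$$\sum_{i=1}^k\min_{w\in\W}m(N_\Psi\cap wN_i)>m(N_\Psi)+\corank(\Psi)$$
for every $\Psi\neq\Phi$.
\end{thm}

\begin{thm}\label{T:open}
Suppose that $X$ is flat, or of non-compact type, or has all multiplicities equal. Let $\Phi^0$ be the set of indivisible roots. The tuple is open if and only if
$$\sum_{i=1}^k\min_{w\in\W}|\Phi^0\cap N_\Psi\cap wN_i|>|\Phi^0\cap N_\Psi|$$
for every $\Psi$ of co-rank one.
\end{thm}

This last inequality is Wright's sufficient condition \cite[Theorem 1.3]{Wr} for the root system $\Phi^0$. On the remaining compact spaces openness can depend on the multiplicities, as we show in Section \ref{S:open}.

No spherical functions enter the proofs. In Section \ref{S:local} we show that the endpoint map is weighted homogeneous in suitable coordinates around each chain. This rests on the group valued moment maps of Alekseev, Malkin and Meinrenken \cite{AMM} and on O'Shea and Sjamaar's version \cite{OS} of the Marle--Guillemin--Sternberg normal form. Involutions on quasi-Hamiltonian spaces were used earlier by Schaffhauser \cite{Sc} to prove a convexity theorem. In Section \ref{S:roots} a scaling argument and an induction on stabilizers give Theorem \ref{T:main}, from which we derive Theorems \ref{T:small} and \ref{T:L2}. Section \ref{S:open} contains Theorem \ref{T:open}. Section \ref{S:dich} contains Theorems \ref{T:dich} and \ref{T:matrices} and two computations with $p>2$.

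One borderline case is not settled here. When the largest $\kappa$ is zero, the density is in $L^p$ for all finite $p$, but we give no test for its boundedness.

\section{Local models for the endpoint map}\label{S:local}

We use the structure theory in \cite{He} freely. The group $\Gamma$ is $U$ or $K\exp(\sqrt{-1}\,\Fp)$, acting by $y\mapsto gy\theta(g)^{-1}$, or it is $K\ltimes\Fp$. If $\Fh\subset\Fu$ is a $\theta$--stable subalgebra, the maximal abelian subspaces of $\Fh\cap\Fp$ are conjugate under $\exp(\Fh\cap\Fk)$. The centralizer $K_\Psi$ of $\Fa_\Psi$ in $K$ has co-dimension $m(N_\Psi)$. Its orbits in $X_\Psi$ are connected, and each meets $T$ in one orbit of the Weyl group of $\Psi$. The motions of $X_\Psi$ are generated by $K_\Psi$ and $\exp(\eps\Fp_\Psi)$. The space $X'_\Psi$ is the one attached to the derived group of the centralizer of $\Fa_\Psi$ in $U$, which is again simply connected.

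For a point or a chain $x$, let $\Fu_x$ be the $\theta$--stable subalgebra of vectors commuting with $x$ (with every vertex, for a chain), and put $\Fn_x=\Fu_x\cap\Fp$. For $b\in T$ we have $\dim\Fn_b=\dim\Fa+m(\Phi_b)$ and $\dim K\cdot b=m(N_b)$. For subspaces of $\Fu$ we write $A\ominus B=A\cap B^\perp$.

The set $M$ of chains is an iterated bundle with fibers $K\cdot c_i$, so it is a compact connected analytic manifold. The measure $\nu$ is the image of a smooth positive measure under the $K$--equivariant endpoint map $F:M\to X$. Counting the dimensions of the fibers gives
\begin{equation}\label{E:excess}
e(\Psi,\sigma)=\dim M-\dim M_{\Psi,\sigma}-m(N_\Psi)=\dim M-\dim\big(K\times_{K_\Psi}M_{\Psi,\sigma}\big).
\end{equation}
Multiplying the $i$--th vertex by $z_1\cdots z_i$ identifies the chains $x'$ in $X'_\Psi$ with sides $c'_i$ with the chains $x\in M_{\Psi,\sigma}$. The chain $x$ is irreducible exactly when $\Fn_{x'}$, computed in $X'_\Psi$, is zero. Equivalently, $\Fa_\Psi$ is maximal abelian in $\Fn_x$.

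\begin{lem}\label{L:fixed}
Let $\mathfrak s\subset\Fa$ be a subspace and $\Psi$ the set of roots vanishing on it.
\begin{enumerate}
\item The chains commuting with $\mathfrak s$ also commute with $\Fa_\Psi$. They form the union of the $M_{\Psi,\sigma}$, $\sigma\in\W^k$, and any two of these are equal or disjoint.
\item Every chain is $K$--conjugate to an irreducible chain, in some $M_{\Psi',\sigma}$, which ends in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $y=\exp(\eps A)$ commutes with $\mathfrak s$, where $A\in\Fp$. A maximal abelian subspace of $\Fp$ containing $A$ lies in $\Fn_y$. After conjugating it, and $A$, by an element of $\exp(\Fu_y\cap\Fk)$, which fixes $y$, we may assume that it contains $\mathfrak s$. Then $A\in\Fp_\Psi$. So the points commuting with $\mathfrak s$ are those of $X_\Psi$.

A motion of $X_\Psi$ takes a pair of its points to $(o,c)$, with $c\in T$ determined up to the Weyl group of $\Psi$. For the $i$--th step of a chain, $c$ is $K$--conjugate to $c_i$, so $c\in\W c_i$. This proves (1).

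For (2), first move the endpoint $b$ into $T$. Since $\Fa$ is maximal abelian in $\Fn_b\supset\Fn_x$, we can conjugate by $\exp(\Fu_b\cap\Fk)$ so that a maximal abelian subspace of $\Fn_x$ lies in $\Fa$. By (1) and maximality this subspace has the form $\Fa_{\Psi'}$.
\end{proof}

The next proposition gives an exact formula for $F$ near any chain.

\begin{prop}\label{P:model}
Let $x$ be a chain ending at $b\in T$. Put $\Fh=\Fu_x$, $\Fl=\Fu_b$ and $\Fq=\Fn_b\ominus\Fn_x$. There are a symplectic representation $(\widehat V,\Omega)$ of $\Fh$, a subspace $V\subset\widehat V$, and coordinates
$$(\eta,\xi,\rho,v)\in(\Fk\ominus\Fl)\times\big((\Fk\cap\Fl)\ominus\Fh\big)\times\Fq\times V,\qquad(\eta,\zeta)\in(\Fk\ominus\Fl)\times\Fn_b$$
on $M$ and $X$, centered at $x$ and $b$, with the following properties.
\begin{enumerate}
\item The equivariant map $\phi:\widehat V\to\Fh$ given by $(\phi(v),Z)=\frac12\Omega(Zv,v)$ sends $V$ into $\Fn_x$, and
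$$F(\eta,\xi,\rho,v)=\big(\eta,\Ad(\exp\xi)(\rho+\phi(v))\big).$$
\item A vector $Z\in\Fn_x$ commutes with the chain $y=(\eta,\xi,\rho,v)$ if and only if it annihilates all four coordinates.
\item For this chain, $\Fn_y=\Ad(\exp\eta\exp\xi)\{Z\in\Fn_x:[Z,\rho]=0,\ Zv=0\}$. For the point $b'=(\eta,\zeta)$, the space $\Fn_{b'}$ is conjugate to the centralizer of $\zeta$ in $\Fn_b$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume for now that $X$ is not flat, and let $G=U_\bC$. The symmetric space $\widehat X=\exp(\eps\Fu)$ is $U$ or $G/U$. Let $\widehat M$ be its manifold of chains with sides $c_i$, on which $U$ acts by conjugation. The stabilizer of $x$ has Lie algebra $\Fh$. The involution $\tau(y)=\theta(y)^{-1}$ of $\widehat X$ commutes with $\Gamma$, satisfies $\tau(gyg^{-1})=\theta(g)\tau(y)\theta(g)^{-1}$, and acts on $\widehat M$ vertex by vertex. Since $K\cdot c_i$ is open in the fixed set of $\tau$ on the $U$--orbit of $c_i$, the manifold $M$ is open in $\widehat M^\tau$.

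We first put a two-form on $\widehat M$. Let $M_\bC$ be the set of sequences $1=x_0,x_1,\ldots,x_k$ in $G$ with $x_{i-1}^{-1}x_i$ conjugate to $c_i$. It contains $\widehat M$ as a totally real submanifold of half its real dimension. As a product of conjugacy classes, $M_\bC$ is quasi-Hamiltonian with moment map $F=x_k$; see \cite[Sections 3.1 and 6]{AMM}, and \cite{Bo} for complex groups. This means that it has an invariant holomorphic two-form $\omega$ with
\begin{equation}\label{E:qham}
\begin{gathered}
d\omega=-F^*\chi,\qquad\iota(v_Z)\omega=\tfrac12F^*(\vartheta^L+\vartheta^R,Z),\\
\ker\omega=\{v_Z:\Ad(F)Z=-Z\}.
\end{gathered}
\end{equation}
Here $\vartheta^L,\vartheta^R$ are the Maurer--Cartan forms, $\chi=\frac1{12}(\vartheta^L,[\vartheta^L,\vartheta^L])$, and $v_Z$ is the vector field generated by $Z$.

Write locally $x_{i-1}=g_ih_i^{-1}$ and $x_i=g_ic_ih_i^{-1}$, and put $A_i=g_i^*\vartheta^L$ and $B_i=h_i^*\vartheta^L$. The $i$--th class contributes $\frac12(\Ad(c_i)B_i,B_i)$ to $\omega$, and the $i$--th fusion contributes $\frac12(A_i-B_i,B_i-\Ad(c_i)B_i)$. Hence
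$$\omega=\tfrac12\sum_{i=1}^k\big(A_i,(1-\Ad(c_i))B_i\big).$$
Inverting every vertex replaces $(g_i,h_i,c_i)$ by $(h_i,g_i,c_i^{-1})$, which changes the sign of this expression. Therefore $\tau^*\omega=-\omega$. In non-compact type, $\widehat M$ is fixed pointwise by inversion composed with the complex conjugation of $G$ that fixes $U$, so $\omega$ is imaginary on $\widehat M$. In both types, then, $\omega/\eps$ is real on $\widehat M$.

Next we pass to a symplectic cross-section. Let $L=\exp\Fl$, and let $Y$ be the set of $y\in\widehat M$ with $F(y)=b\exp(\eps J(y))$ for some $J(y)$ in a small ball in $\Fl$. This is the preimage of a slice for the action of $U$ at $b$. So $Y$ is a submanifold invariant under $L$ and $\tau$, the stabilizer algebras of its points lie in $\Fl$, and $(\eta,y)\mapsto\exp(\eta)\cdot y$ is a diffeomorphism from a neighborhood of $(0,x)$ in $\Fl^\perp\times Y$ onto a neighborhood of $x$ in $\widehat M$. Also $J\circ\tau=-\theta\circ J$.

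By \cite[Lemma 3.3]{AMM} and analytic continuation, there is an invariant two-form $\varpi$ on $\Fl_\bC$ with
$$d\varpi=-\exp^*\chi,\qquad\iota(v_Z)\varpi=\tfrac12\exp^*(\vartheta^L+\vartheta^R,Z)-d(\cdot,Z).$$
The formula given there expresses its value at $\zeta$ by an odd real power series in $\ad\zeta$. Thus $\Omega=\eps^{-1}(\omega-(\eps J)^*\varpi)$ is a real closed $L$--invariant form on $Y$, with moment map $J$, and $\tau^*\Omega=-\Omega$.

At $x$ the form $\Omega$ equals $\omega/\eps$, and we claim that it is non-degenerate there. The sum $T_xM_\bC=(T_xY)_\bC\oplus\{v_Z:Z\in\Fl_\bC^\perp\}$ is $\omega$--orthogonal by the second identity in \eqref{E:qham}. By the third, $\ker\omega$ lies in the second summand. This proves the claim.

In the flat case, let $\widehat M$ be the product of the adjoint $U$--orbits of the $c_i$, with its usual symplectic form, and let $\tau=-\theta$. Then $Y$, defined in the same way with $J=F-b$, is the usual symplectic cross-section and has all the properties above.

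We now apply the symplectic slice theorem of \cite{OS} at the point $x\in Y^\tau\cap J^{-1}(0)$. It identifies a neighborhood of $L\cdot x$, equivariantly, with a neighborhood of the zero section in $L\times_H((\Fl\ominus\Fh)\times\widehat V)$. Here $H$ is the stabilizer of $x$ in $L$, the symplectic slice $\widehat V$ carries a linear involution $\tau$, and
$$J[g,\rho,v]=\Ad(g)(\rho+\phi(v)),\qquad\tau[g,\rho,v]=[\theta g,-\theta\rho,\tau v].$$
So $(\eta,\xi,\rho,v)\mapsto\exp(\eta)\cdot[\exp\xi,\rho,v]$, with $\eta\in\Fl^\perp$ and $\xi,\rho\in\Fl\ominus\Fh$, is an $H$--equivariant chart on $\widehat M$ in which $\tau$ is linear. Restrict it to the fixed subspace, and set $V=\widehat V^\tau$. On $X$ use the chart $(\eta,\zeta)\mapsto\exp(\eta)\,b\exp(\eps\zeta)\exp(-\eta)$. The three assertions can now be read off.
\end{proof}

In particular $dF$ has co-rank $\dim\Fn_x$ at $x$. By analyticity and Sard's theorem, the tuple is open if and only if $\Fn_x=0$ for some $x$, and such $x$ are then dense. Applied to $X'_\Psi$, this says that $(\Psi,\sigma)$ is open if and only if $M_{\Psi,\sigma}$ contains an irreducible chain.

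We cannot read off $\dim\Fn_x$ or $\dim V$ directly from the roots. However, the combination of them that we need can be read off.

\begin{lem}\label{L:count}
In Proposition \ref{P:model}, suppose that $x$ is an irreducible chain in $M_{\Psi,\sigma}$, with $\Psi\neq\Phi$. Put $\Fz=\Fa\ominus(\Fa_\Psi+\spa\Phi_b)$ and $V^\Psi=\{v\in V:\Fa_\Psi v=0\}$.
\begin{enumerate}
\item The space $\Fz$ is central in $\Fl$, and it is the set of elements of $\Fq$ commuting with $\Fn_b$.
\item $D=\dim\Fn_b-\dim\Fz$ and $\kappa=\dim\Fn_x-\frac12\dim(V/V^\Psi)$.
\item If $\dim\Fn_x$ is minimal among the irreducible chains in $M_{\Psi,\sigma}$ ending at $b$, then $\Fn_xV^\Psi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $\Fn_b$ commuting with $\Fn_b$ form $\Fa\ominus\spa\Phi_b$, which is central in $\Fl$. Since $\Fn_x$ is the union of the $\exp(\Fh\cap\Fk)$--conjugates of $\Fa_\Psi$, such an element is orthogonal to $\Fn_x$ exactly when it is orthogonal to $\Fa_\Psi$. This gives (1), and the formula for $D$ is immediate.

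Put $d=\dim\Fn_x$, $s=\corank(\Psi)$ and $\beta=m(N_\Psi\cap\Phi_b)$. In a $\theta$--stable $\Fa_\Psi$--submodule of $\Fu$, consider the orthogonal complement of the vectors killed by $\Fa_\Psi$. A generic element of $\Fa_\Psi$ acts invertibly on it and exchanges its parts in $\Fk$ and $\Fp$, so these parts have equal dimension. This dimension is $m(N_\Psi)$ for $\Fu$, it is $\beta$ for $\Fl$, and it is $d-s$ for $\Fh$. By Lemma \ref{L:fixed} and Proposition \ref{P:model}(2), near $x$ the manifold $M_{\Psi,\sigma}$ is the subspace of the chart killed by $\Fa_\Psi$. Its co-dimension is therefore
$$\big(m(N_\Psi)-d+s\big)+(\beta-d+s)+\dim(V/V^\Psi),$$
the three terms coming from $(\eta,\xi)$, $\rho$ and $v$. Comparing with \eqref{E:excess} gives the formula for $\kappa$.

For (3), let $v\in V^\Psi$ be small. By equivariance $\phi(v)\in\Fn_x$ commutes with $\Fa_\Psi$, so it lies in $\Fa_\Psi$. It is also orthogonal to $\Fa_\Psi$, so it is zero. Thus $y=(0,0,0,v)$ is an irreducible chain in $M_{\Psi,\sigma}$ ending at $b$, with $\Fn_y=\{Z\in\Fn_x:Zv=0\}$. Minimality forces $\Fn_xv=0$.
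\end{proof}

\section{Root conditions for $L^p$}\label{S:roots}

Keep the setting of Lemma \ref{L:count}. Let $V_0=\{v\in V:\Fn_xv=0\}\subset V^\Psi$, choose a complement $V_1$ to it in $V$, and put $\Fq_1=\Fq\ominus\Fz$. Write $v=v_0+v_1$ and $\rho=\rho_0+\rho_1$ accordingly. Then $\phi(v)=\phi(v_1)$, so
$$F(\eta,\xi,\rho,v)=\big(\eta,\ \rho_0+\Ad(\exp\xi)(\rho_1+\phi(v_1))\big),$$
and the last summand lies in $\Fn_b\ominus\Fz$.

Let $\delta_t$ multiply $\rho_1$ by $t^2$ and $v_1$ by $t$, fixing the other coordinates on $M$. Let $\delta'_t$ multiply the component of $\zeta$ in $\Fn_b\ominus\Fz$ by $t^2$, fixing the other coordinates on $X$. Since $\dim\Fq_1=D-\dim\Fn_x$, Lemma \ref{L:count} gives
\begin{equation}\label{E:scale}
\begin{gathered}
F\circ\delta_t=\delta'_t\circ F,\qquad\det\delta'_t=t^{2D},\qquad\det\delta_t=t^a,\\
a=2\dim\Fq_1+\dim V_1\geq2(D-\kappa),
\end{gathered}
\end{equation}
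with equality when $V_0=V^\Psi$. Both halves of the main theorem come from these relations.

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:main}}}]
Suppose $\nu$ has a density $f\in L^p$. Given a critical triple, choose $x$ as in Lemma \ref{L:count}(3), so that $a=2(D-\kappa)$. Let $B$ be a small closed box around $x$, and put $E_t=F(\delta_tB)=\delta'_tF(B)$ for $0<t\leq1$. Since the measure on $M$ is positive, $\nu(E_t)\geq ct^{2(D-\kappa)}$ for some $c>0$. The volume of $E_t$ is $O(t^{2D})$, and $D\geq1$. Hence $\|f1_{E_t}\|_p\to0$, and H\"older's inequality gives $\nu(E_t)=o(t^{2D(1-1/p)})$. So $D-\kappa>D(1-1/p)$, that is, $p\kappa<D$.

For the remaining statements let $1\leq p\leq\infty$, and assume $\kappa+j<D/p$ for all critical triples. Let $\|\cdot\|$ be the norm of $W^{j,p}$, or of $C^j$ if $p=\infty$. We identify functions with measures by means of smooth positive densities. Call a chain \emph{good} if there are $C$ and $r$ such that
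\begin{equation}\label{E:good}
\|F_*g\|\leq C\|g\|_{C^r}
\end{equation}
for all smooth $g$ supported in some fixed neighborhood of it. This property is $K$--invariant. By a partition of unity, \eqref{E:good} holds uniformly for $g$ supported in any compact set of good chains. So it suffices to show that every chain $x$ is good. We use induction on $\dim\Fn_x+\dim\Fn_{F(x)}$.

If $\Fn_x=0$, then $F$ is a submersion at $x$, and $x$ is good. Otherwise Lemma \ref{L:fixed}(2) lets us assume that $x$ is irreducible and gives a critical triple, so that \eqref{E:scale} is available. Since $\kappa<D$ we have $a>0$, so the set where $(\rho_1,v_1)=0$ has measure zero.

Every chain $y$ in the chart with $(\rho_1,v_1)\neq0$ is good by induction. Indeed, Proposition \ref{P:model}(3) gives $\dim\Fn_y\leq\dim\Fn_x$ and $\dim\Fn_{F(y)}\leq\dim\Fn_b$. If $v_1\neq0$, the first inequality is strict. If $v_1=0$ and $\rho_1\neq0$, the second is strict by Lemma \ref{L:count}(1).

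Choose a smooth function $\psi$ of $(\rho_1,v_1)$, with small support and equal to $1$ near $0$, and put $\psi_0=\psi-\psi\circ\delta_2$. Let $g$ be supported in a small box on which $\psi=1$. Then, almost everywhere,
$$g=\sum_{t=1,\frac12,\frac14,\ldots}g_t\circ\delta_t^{-1},\qquad g_t=\psi_0\cdot(g\circ\delta_t).$$
The $g_t$ are supported in one compact set of good chains, and $\|g_t\|_{C^r}\leq C_r\|g\|_{C^r}$ for all $r$. By \eqref{E:scale},
$$F_*(g_t\circ\delta_t^{-1})=t^a\,(\delta'_t)_*F_*g_t.$$
Pushing a density forward by $\delta'_t$ multiplies its $L^p$ norm by $t^{-2D(1-1/p)}$, and each derivative costs at most a further factor $t^{-2}$. Hence, for some $C$ and $r$ independent of $t$,
$$\|F_*(g_t\circ\delta_t^{-1})\|\leq C\,t^{2(D/p-\kappa-j)}\|g\|_{C^r}.$$
The exponent is positive, so summing over $t$ proves \eqref{E:good}.
\end{proof}

For $p\leq2$ the most restrictive endpoint is the generic one. This is what removes $b$ from the criterion.

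\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:small}}}]
A pair $(\Psi,\sigma)$ with $\Psi\neq\Phi$ extends to a critical triple exactly when it is open. Fix such a pair. The endpoint map of $X'_\Psi$ is a submersion at the irreducible chains, so their endpoints form an invariant open set. Hence the $b$ for which $(\Psi,\sigma,b)$ is critical form a non-empty open subset of the coset $b_\sigma\exp(\eps\spa\Psi)$. The roots in $\Fa_\Psi$ are constant on this coset and the others are not. So $\Phi_b\supset\Phi_{\Psi,\sigma}$ for all these $b$, with equality for some of them.

Put $s=\corank(\Psi)$ and $\beta=m(N_\Psi\cap\Phi_b)$. Then $\beta\geq m(\Phi_{\Psi,\sigma})$ and $D\geq s+\beta$, and both are equalities when $\Phi_b=\Phi_{\Psi,\sigma}$. The inequality $p\kappa<s+\beta$ can be rewritten as
$$p\,e(\Psi,\sigma)+(2-p)\beta>2(p-1)s.$$
As $p\leq2$, the left side does not decrease with $\beta$. So $p\kappa<D$ holds for all our $b$ if and only if the displayed inequality holds with $\beta=m(\Phi_{\Psi,\sigma})$.
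\end{proof}

To dispense with the word ``open'' at $p=2$ we use a dimension count.

\begin{lem}\label{L:refine}
For every pair $(\Psi,\sigma)$ there is an open pair $(\Psi',\sigma')$ with $\Psi'\subset\Psi$ and $e(\Psi',\sigma')\leq e(\Psi,\sigma)$.
\end{lem}

\begin{proof}
By Lemma \ref{L:fixed}(2) for $X'_\Psi$, the manifold $M_{\Psi,\sigma}$ is the union of the images of finitely many manifolds $K_\Psi\times_{K_{\Psi'}}M_{\Psi',\sigma'}$, with $\Psi'\subset\Psi$ and $(\Psi',\sigma')$ open. One of them has dimension at least $\dim M_{\Psi,\sigma}$. Now apply \eqref{E:excess}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:L2}}}]
By Theorem \ref{T:small}, $\nu\in L^2$ if and only if $e(\Psi,\sigma)>\corank(\Psi)$ for all open pairs with $\Psi\neq\Phi$. By Lemma \ref{L:refine} the inequality then holds for all pairs with $\Psi\neq\Phi$. Minimizing over $\sigma$ gives the stated form.
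\end{proof}

\section{Determination of open tuples}\label{S:open}

At $p=1$ the inequality in Theorem \ref{T:small} is unchanged when all multiplicities are scaled by a common factor. This lets us compare a space of constant multiplicity with one of \emph{group type}, where $U=K\times K$ and $\theta$ swaps the factors. In group type all multiplicities are $2$, and $\Fp\cong\Fk$ identifies $\Fn_x$ with the Lie algebra of the stabilizer of $x$ in $K$.

\begin{lem}\label{L:group}
Let $X$ be of group type and the tuple open. If $(\Psi,\sigma)$ is open and $\Psi\neq\Phi$, then $e(\Psi,\sigma)>0$, and $(\Psi_1,\sigma)$ is open for some $\Psi_1\supset\Psi$ with $\corank(\Psi_1)=\corank(\Psi)-1$.
\end{lem}

\begin{proof}
Choose an irreducible $x\in M_{\Psi,\sigma}$ whose stabilizer in $K$ has least dimension $d$. The identity component $H$ of this stabilizer has a maximal torus $S$ with Lie algebra $\Fa_\Psi$, of dimension $s\geq1$. In the normal space to $K\cdot x$ at $x$, let $E$ be the invariant complement of the $H$--fixed vectors. By the slice theorem for $K$, a small $v\in E$ gives a chain whose stabilizer has the same Lie algebra as $H_v$. If $v\neq0$ were fixed by $S$, this chain would be irreducible in $M_{\Psi,\sigma}$ and have a smaller stabilizer. So $E^S=0$.

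The co-dimension of $M_{\Psi,\sigma}$ is that of $(T_xM)^S$, namely $m(N_\Psi)-(d-s)+\dim E$. Chains with finite stabilizer are dense, so $\dim E\geq d$. Hence $e(\Psi,\sigma)\geq s>0$.

Now take a small $v\neq0$ in an irreducible $S$--submodule of $E$. It is killed by a hyperplane $\mathfrak s\subset\Fa_\Psi$, but is fixed by no maximal torus of $H$, since $E^S=0$. So $\mathfrak s$ is maximal abelian in the stabilizer algebra of the corresponding chain. By Lemma \ref{L:fixed}(1), $\mathfrak s=\Fa_{\Psi_1}$ for some $\Psi_1$, and this chain is irreducible in $M_{\Psi_1,\sigma}$.
\end{proof}

Let $e_0$ be the least value of $e(\Psi,\sigma)$ over all pairs with $\corank(\Psi)=1$.

\begin{lem}\label{L:constant}
Suppose all multiplicities equal $m_0$. The tuple is open if and only if $e_0>0$. In that case $e_0\geq m_0$, and for all pairs with $\Psi\neq\Phi$,
$$e(\Psi,\sigma)\geq e_0+m_0(\corank(\Psi)-1).$$
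\end{lem}

\begin{proof}
If the tuple is not open, then $\Fn_x\neq0$ for all $x$. By Lemma \ref{L:fixed}, $M$ is then covered by the sets $K\cdot M_{\Psi,\sigma}$ with $\corank(\Psi)=1$, and \eqref{E:excess} gives $e_0\leq0$. This is the dimension count of \cite{Wr}.

Suppose the tuple is open. The system $\Phi$ is reduced, because $m_\alpha$ is even and $m_{2\alpha}$ is odd whenever $\alpha$ and $2\alpha$ are both roots. So there is a space of group type with root system $\Phi$, which we take to be compact, non-compact or flat as $X$ is. Writing $c_i=\exp(\eps A_i)$, we use the same $A_i\in\Fa$ in both spaces. By Theorem \ref{T:small} with $p=1$ and induction on the rank, the two spaces have the same open tuples and open pairs. Their excesses are proportional. So the conclusions of Lemma \ref{L:group} hold for $X$.

With Lemma \ref{L:refine}, this shows that every pair with $\Psi\neq\Phi$ has positive excess. The excess is a multiple of $m_0$, so it is at least $m_0$.

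By Lemma \ref{L:refine} it suffices to prove the last inequality for open pairs, which we do by induction on the co-rank. In co-rank one it is the definition of $e_0$. Otherwise take $\Psi_1$ from Lemma \ref{L:group}. The difference $e(\Psi,\sigma)-e(\Psi_1,\sigma)$ is an excess of the proper subsystem $\Psi\subset\Psi_1$ for an open tuple in $X'_{\Psi_1}$. So it is at least $m_0$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:open}}}]
For constant multiplicity the condition is $e_0>0$, and Lemma \ref{L:constant} applies. For the other cases we use a theorem of Kapovich, Leeb and Millson \cite{KLM1, KLM2}: in a flat or non-compact space, the set of $(A_1,\ldots,A_k,B)\in\Fa^{k+1}$ for which some chain with sides $\exp(\eps A_i)$ ends at $\exp(\eps B)$ depends only on the reflection group $(\Fa,\W)$. The tuple is open exactly when the set of these $B$ has interior in $\Fa$. So we may replace $X$ by the space of group type with root system $\Phi^0$.
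\end{proof}

No such replacement is possible in compact type. The Grassmannian of oriented planes in $\bR^{n+4}$ has long roots $\pm\lambda_1\pm\lambda_2$ of multiplicity $1$ and short roots $\pm\lambda_1,\pm\lambda_2$ of multiplicity $n$. Take $k=2$ and $c_1=c_2=\exp A$ with $\lambda_1(A)=\lambda_2(A)=\pi$, so that $N_i$ is the set of short roots. The proper open pairs have either $\Psi=\emptyset$ and $e=2n$, or $\Psi=\{\pm\lambda_l\}$, $e=n-2$ and $m(\Phi_{\Psi,\sigma})=n$. By Theorem \ref{T:small} the tuple is open if and only if $n\geq2$. For $n=2$ it is open even though Wright's inequality fails, whether or not roots are counted with multiplicity.

\section{$L^p$--singular dichotomies}\label{S:dich}

In constant multiplicity, the integer $e_0$ determines everything up to $p=2$.

\begin{prop}\label{P:tri}
Suppose all multiplicities are equal. If $e_0\leq0$, then $\nu$ is singular. If $e_0=1$, then $\nu\in L^p$ if and only if $p<2$. If $e_0\geq2$, then $\nu\in L^2$.
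\end{prop}

\begin{proof}
The first statement is part of Lemma \ref{L:constant}. If $e_0\geq1$, that lemma gives $e(\Psi,\sigma)\geq\corank(\Psi)+e_0-1$ for $\Psi\neq\Phi$. So the inequalities of Theorem \ref{T:small} hold for all $p<2$, and those of Theorem \ref{T:L2} hold if and only if $e_0\geq2$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:dich}}}]
Part (1) follows from Proposition \ref{P:tri}, since $e_0$ is a multiple of $m_0$.

In part (2) the roots and multiplicities are those of the Grassmannian above. Take $c_1=c_2=\exp(\eps A)$ with $\lambda_1(A)=1$ and $\lambda_2(A)=0$. If $\Psi$ is empty or consists of two opposite long roots, then $e(\Psi,\sigma)=\corank(\Psi)$, and the inequality of Theorem \ref{T:small} holds for all $p<2$. If $\Psi=\{\pm\lambda_l\}$, the pair is open exactly when both $\sigma_iA$ lie in $\spa\Psi$. Then $e(\Psi,\sigma)=2-n$ and $m(\Phi_{\Psi,\sigma})=n$. The inequality becomes $p(2-n)+(2-p)n>2(p-1)$, which is $p<1+1/n$.
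\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:matrices}}}]
Here $\Phi$ is of type $A_{n-1}$ and $m_0=1$. By Theorem \ref{T:open}, openness is the same as for matrices in $\su(n)$ with these eigenvalue multiplicities. Put $\Delta=(k-1)n-\sum q_i$. By \cite[Theorem 1.1]{Wr}, the tuple is open exactly when $\Delta\geq0$ and it is not the exceptional pair. By Proposition \ref{P:tri}, it remains to show that an open tuple has $e_0=1$ if and only if $\Delta=0$.

Let $\Psi$ have blocks of sizes $l$ and $n-l$. Suppose the $r$--th eigenvalue of $\sigma_ic_i$ occurs $a_{ir}$ times in the first block and $b_{ir}$ times in the second. Then
$$e(\Psi,\sigma)=(k-1)l(n-l)-\sum_{i,r}a_{ir}b_{ir}.$$
For $l=1$ or $n-1$ the minimum over $\sigma$ is $\Delta+1$. This settles the case $\Delta=0$.

Let $\Delta\geq1$ and $2\leq l\leq n-2$. The function $ab/(a+b)$ is concave and homogeneous, hence superadditive. This gives the bound $\sum_ra_{ir}b_{ir}\leq q_i\,l(n-l)/n$ of \cite[Lemma 3.2]{Wr}. So $e(\Psi,\sigma)\geq\Delta\,l(n-l)/n$, which exceeds $1$ unless $n=4$, $l=2$ and $\Delta=1$. In that case some $q_i$ is $1$ or $3$, and the bound for that $i$ is strict. Hence $e_0\geq2$.
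\end{proof}

We finish with two uses of Theorem \ref{T:main} beyond $p=2$. The first extends the $\su(2)$ example in the introduction.

\begin{prop}\label{P:regular}
Suppose $\Phi$ is irreducible and $m_\alpha\geq2$ for all $\alpha\in\Phi^0$. Let $k=2$ and $\Phi_{c_1}=\Phi_{c_2}=\emptyset$. If the support of $\nu$ contains a point fixed by $K$, then $p_c=\dim X/\rank X$. Otherwise $p_c=\infty$.
\end{prop}

\begin{proof}
Consider a critical triple, and put $s=\corank(\Psi)$. We have $e(\Psi,\sigma)=m(N_\Psi)$, so $\kappa=s-\frac12m(N_\Psi\cap N_b)$.

Suppose $N_b\neq\emptyset$. Its span is preserved by the reflections in $\Phi_b$ and by those in $N_b$, so it is all of $\Fa$. If $\alpha$ is a root and $2\alpha\in N_b$, then $\alpha\in N_b$. So $N_b$ contains $s$ indivisible roots with independent restrictions to $\Fa_\Psi$, and $\kappa\leq0$.

The case $N_b=\emptyset$ occurs exactly when $K$ fixes $b$. For a chain $x$ ending at such a point, $\Fn_x=\Fn_{x_1}$ is maximal abelian in $\Fp$. So these chains give precisely the critical triples with $N_b=\emptyset$, and they have $\Psi=\emptyset$, $\kappa=\rank X$ and $D=\dim X$.
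\end{proof}

The second shows that the exponent $2$ in Wright's dichotomy cannot be replaced by a larger number independent of the rank. In $\su(2n)$, $n\geq2$, let $c_1=-c_2$ have two eigenvalues of multiplicity $n$, and let $c_3$ have an eigenvalue of multiplicity $2n-1$. This tuple is open by \cite[Theorem 1.1]{Wr}. The triple with $\Psi=\emptyset$, all $\sigma_i=1$ and $b=c_3$ is critical, with $e=6n-2$ and $m(\Phi_b)=(2n-1)(2n-2)$. Therefore
$$2<p_c\leq\frac D\kappa=\frac{(2n-1)^2}{2n^2-4n+1},$$
and the right side tends to $2$.

\end{document}
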